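\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{restated}{Theorem 1.1 (restated)}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\size}{\mathrm{size}}
\newcommand{\leaf}{\mathrm{leafsize}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\parity}{\textnormal{\textsc{parity}}}

\begin{document}

\title[A Short Proof for Subspace-Invariant Formulas]
{A Short Proof of the Lower Bound for Subspace-Invariant AC$^0$ Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subspace $U$ of $\{0,1\}^n$ acts on $\mathrm{AC}^0$ formulas by negating
variables. Rossman proved that a depth $d+1$ formula which is fixed by $U$ and
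non-constant on a larger subspace $V$ has size at least $2^{d(m^{1/d}-1)}$,
where $m$ is the least Hamming weight in $U^\bot\setminus V^\bot$. We prove
this theorem, with the same bound, by one short induction that builds a
low-weight vector of $U^\bot\setminus V^\bot$ out of the formula. The only
linear algebra required is that an unsolvable system of linear equations in $k$
unknowns over $\F_2$ contains at most $k+1$ equations that add up to $0=1$. The
same induction gives the lower bound $m\cdot 2^{d(m^{1/d}-1)}$ on leafsize,
answering a question of Rossman, and determines the invariant leafsize of
\textsc{parity} exactly at every depth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A vector $u\in\{0,1\}^n$ turns a formula on $X_1,\dots,X_n$ into another one by
negating each variable $X_i$ with $u_i=1$. Given a linear subspace $U$ of
$\{0,1\}^n$, a formula is called \emph{$U$-invariant} if every $u\in U$ returns
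the very same formula, up to the order of the inputs to each gate. The standard
divide-and-conquer formulas for $\parity_n$ have this property for the subspace
$P$ of even-weight vectors.

Without any symmetry assumption, depth $d+1$ formulas for $\parity_n$ need size
$2^{\Omega(d(n^{1/d}-1))}$ \cite{Ros18}. The proof rests on H{\aa}stad's
switching lemma \cite{Has86} and loses a constant factor in the exponent. For
$P$-invariant formulas, Rossman \cite{Ros19} obtained the sharp constant by
linear algebra. The purpose of this paper is to give a simpler proof of his
theorem in its general form.

\subsection{Invariance under permutations of variables}

Circuits fixed by a group of permutations of the variables have a longer
history, owing to their connection with logical definability \cite{DGS86,AD17}.
The work in this direction nearest to ours is that of He and Rossman
\cite{HR23} on invariant formulas for products of permutations. For simple
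groups they attach a complexity measure to a pair of subgroups, the stabilizers
of a formula and of its function, and bound how it changes on passing from a
gate to an orbit of children and then to one child. Their method handles
majority gates. For the group of order two, where the problem is $\parity_n$,
their theorem gives $2^{d(n^{1/d}-1)}$ leaves at depth $d$ rather than $d+1$.
For cyclic groups of prime power order they generalize the argument of
\cite{Ros19}.

\subsection{Invariance under negations of variables}

We reprove the following result, in which \emph{size} counts the gates on the
bottom level.

\begin{thm}[Rossman \cite{Ros19}]\label{thm:main}
Let $d\ge1$, let $U\subset V$ be subspaces of $\{0,1\}^n$, and put
$m=\min\{|z| : z\in U^\bot\setminus V^\bot\}$. If a $U$-invariant formula $F$
of depth $d+1$ is non-constant on $V$, then $\size(F)\ge 2^{d(m^{1/d}-1)}$.
\end{thm}

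The only earlier proof of the full statement that we know is the original one.
(Karde\c{s} and Rossman \cite{KR26} have recently studied local variants of the
associated linear communication game.) That proof first reduces to the case
where $U$ has codimension one in $V$ and is transitive on the children of the
output gate. It then passes to a child with stabilizer $S$, and must find
\emph{one} subspace $T\supset S$ on which to apply the induction hypothesis.
This takes a greedily constructed projection that stretches Hamming weights by
a bounded factor, three further lemmas that transport and dualize pairs of
subspaces, and a case analysis showing that some child is non-constant on $T$.
The induction starts from a separate analysis of minimal DNFs.

We instead apply the induction hypothesis at \emph{every} coset of $S$ in $U$,
and add up a few of the resulting vectors. The inductive statement
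(Lemma~\ref{la:witness}) says that if a small $U$-invariant formula
distinguishes two inputs, then so does a $U$-invariant parity of few variables.
It does not mention $V$, so there is no $T$ to construct. The projection, the
lemmas on pairs of subspaces, both reductions and the case analysis are no
longer needed. The induction also starts one level lower, at a single literal,
which removes the analysis of DNFs.

We keep the central idea of \cite{Ros19}, which reappears in \cite{HR23}: an
orbit of $2^k$ children costs a factor $2^k$ in size and gains at most a factor
$k+1$ in the weight of a dual vector. Descending to a child that distinguishes
two inputs is the step of Karchmer and Wigderson \cite{KW90}, and
Lemma~\ref{la:linear} is textbook linear algebra. Our contribution is the form
of the induction, together with its consequences for leafsize
in~\S\ref{sec:leaf}. The whole proof of Theorem~\ref{thm:main} is in
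\S\ref{sec:linear} and \S\ref{sec:main}, and it uses no result from these
papers.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$ and $\N=\{0,1,2,\dots\}$, and $\log$ has base $2$.
We regard $\{0,1\}^n$ as a vector space over $\F_2$, with addition $\oplus$ and
bilinear form $\sq{x,y}=\bigoplus_i x_iy_i$. A vector $z$ has support
$\supp(z)=\{i : z_i=1\}$ and weight $|z|=|\supp(z)|$. For a subspace $U$, the
set $U^\bot$ consists of all $z$ such that $\sq{z,u}=0$ for every $u\in U$. An
\emph{affine function} on an $\F_2$-vector space is a linear map to $\F_2$ (its
\emph{linear part}) plus a constant.

\subsection{\texorpdfstring{AC$^0$}{AC0} formulas}

The model is that of \cite{Ros19}. A formula of depth $0$ is a literal $X_i$ or
$\overline X_i$, or a constant $0$ or $1$. A formula of depth $d+1$ consists of
an output gate, AND or OR, and a nonempty \emph{set} of formulas of depth $d$,
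called its \emph{children}. A formula of depth $1$ has \emph{size} $1$, and the
size of a deeper formula is the sum of the sizes of its children.
\emph{Leafsize} is defined in the same way, starting from the value $1$ at
depth~$0$.

\subsection{The action of \texorpdfstring{$\{0,1\}^n$}{the cube}}

For $u\in\{0,1\}^n$, the formula $F^u$ results from swapping $X_i$ with
$\overline X_i$ throughout $F$ for each $i\in\supp(u)$. This is a group action
that preserves depth and size, and $F^u(x)=F(x\oplus u)$. We call $F$
\emph{$U$-invariant} if $F^u=F$ for all $u\in U$. In that case, if $G$ is a
child of $F$, then so is $G^u$ for every $u\in U$.

\subsection{Upper bound}

The following is needed only in \S\ref{sec:leaf}. Let $\beta(1,1)=1$, let
$\beta(1,n)=\infty$ for $n>1$, and for $d\ge1$ let
\[
  \beta(d+1,n)=\min\Big\{2^{r-1}\sum_{j=1}^r\beta(d,n_j) \;:\;
  r,n_1,\dots,n_r\ge1,\ n_1+\dots+n_r=n\Big\},
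\]
the minimum being over integers. This is the cost of splitting the variables
into $r$ blocks and combining the parities of the blocks by a DNF or CNF.

\begin{prop}[{\cite[proof of Proposition 2.1]{Ros19}}]\label{prop:upper}
For all $d,n\ge1$, some $P$-invariant formula of depth $d+1$ and leafsize at
most $\beta(d+1,n)$ computes $\parity_n$.
\end{prop}

\section{A linear-algebraic lemma}\label{sec:linear}

\begin{lem}\label{la:linear}
If a family of affine functions on a $k$-dimensional $\F_2$-vector space has no
common zero, then some $k+1$ or fewer of its members sum to the constant
function $1$.
\end{lem}

\begin{proof}
Take a maximal subfamily $B$ whose linear parts are linearly independent. Then
$|B|\le k$, and by independence the members of $B$ have a common zero $t$. Some
member $f$ of the family has $f(t)=1$. By maximality, we can cancel the linear
part of $f$ by adding members of $B$. The sum is a constant function, and its
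value at $t$ is $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $d\in\N$ and $s\ge1$, define
\[
  w_d(s)=\max\big\{(k_1+1)\cdots(k_d+1) \;:\;
  k_1,\dots,k_d\in\N,\ 2^{k_1+\dots+k_d}\le s\big\}.
\]
In particular $w_0(s)=1$, the empty product.

\begin{lem}\label{la:witness}
Let $d\ge0$, let $F$ be a $U$-invariant formula of depth $d+1$, and suppose
$F(x)\ne F(y)$. Then there is $z\in U^\bot$ with $\sq{z,x\oplus y}=1$ and
$|z|\le w_d(\size(F))$.
\end{lem}

\begin{proof}
We use induction on $d$, for all $U,F,x,y$ at once. Let $b=1$ if the output
gate of $F$ is OR, and $b=0$ if it is AND. Swapping $x$ and $y$ if necessary,
assume $F(x)=b$. Then some child $G$ has value $b$ at $x$, and no child has
value $b$ at $y$. Each $G^u$ with $u\in U$ is a child, so
\begin{equation}\label{eq:sep}
  G(x)\ne G(y\oplus u)\qquad\text{for all }u\in U.
\end{equation}

If $d=0$, then $G$ is a literal $X_i$ or $\overline X_i$, and \eqref{eq:sep}
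says that $x_i\ne y_i\oplus u_i$ for all $u\in U$. Thus $x_i\ne y_i$, and
$u_i=0$ for all $u\in U$. We take $z$ to be the $i$th unit vector.

If $d\ge1$, let $S=\{u\in U : G^u=G\}$ and $k=\dim(U/S)$. The orbit of $G$
consists of $2^k$ children of $F$, so $\size(F)\ge2^k\,\size(G)$. Since $G$ is
$S$-invariant, \eqref{eq:sep} and the induction hypothesis give, for each
$u\in U$, a vector
\[
  z_u\in S^\bot\quad\text{with}\quad \sq{z_u,x\oplus y\oplus u}=1
  \quad\text{and}\quad |z_u|\le w_{d-1}(\size(G)).
\]
Because $z_u\in S^\bot$, the rule $f_u(t\oplus S)=\sq{z_u,x\oplus y\oplus t}$
defines an affine function $f_u$ on $U/S$. These functions have no common zero,
as $f_u(u\oplus S)=1$. By Lemma~\ref{la:linear}, some sum $z$ of at most $k+1$
of the vectors $z_u$ satisfies
\[
  \sq{z,x\oplus y\oplus t}=1\qquad\text{for all }t\in U.
\]
Setting $t=0$ gives $\sq{z,x\oplus y}=1$, and it follows that $z\in U^\bot$.
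Finally, by the definition of $w_d$,
\[
  |z|\le(k+1)\,w_{d-1}(\size(G))\le w_d(2^k\,\size(G))\le w_d(\size(F)).
  \qedhere
\]
\end{proof}

\begin{restated}
Let $d\ge1$, let $U\subset V$ be subspaces of $\{0,1\}^n$, and put
$m=\min\{|z| : z\in U^\bot\setminus V^\bot\}$. If a $U$-invariant formula $F$
of depth $d+1$ is non-constant on $V$, then $\size(F)\ge 2^{d(m^{1/d}-1)}$.
\end{restated}

\begin{proof}
Choose $x,y\in V$ with $F(x)\ne F(y)$, and let $z\in U^\bot$ be given by
Lemma~\ref{la:witness}. Since $x\oplus y\in V$, we have $z\notin V^\bot$. By
the AM--GM inequality,
\[
  m\le|z|\le w_d(\size(F))\le\Big(1+\frac{\log\size(F)}{d}\Big)^d,
\]
which rearranges to $\log\size(F)\ge d(m^{1/d}-1)$.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

\subsection{Leafsize}\label{sec:leaf}

Rossman \cite[\S5.3]{Ros19} asked whether the bound in Theorem~\ref{thm:main}
gains a factor $m$ when leaves are counted. The vector $z$ constructed above
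shows that it does.

\begin{thm}\label{thm:leaf}
Under the hypotheses of Theorem~\ref{thm:main},
\[
  \leaf(F)\ \ge\ \beta(d+1,m)\ \ge\ m\cdot2^{d(m^{1/d}-1)}.
\]
\end{thm}

\begin{proof}
For $I\subseteq[n]$, let $L_I(F)$ be the number of leaves of $F$ labeled $X_i$
or $\overline X_i$ with $i\in I$. This number is unchanged by the action of
$\{0,1\}^n$. We add to the conclusion of Lemma~\ref{la:witness} that
\begin{equation}\label{eq:leaf}
  L_I(F)\ge\beta(d+1,|I|)\qquad\text{for every nonempty }I\subseteq\supp(z),
\end{equation}
and check this along the same induction. If $d=0$, then $I=\{i\}$ and the leaf
$G$ is counted by $L_I(F)$. If $d\ge1$, then $z$ is a sum of at most $k+1$
vectors $z_u$. Hence $I$ can be partitioned into $r\le k+1$ nonempty sets
$I_1,\dots,I_r$, each inside the support of some $z_u$, and
\[
  L_I(F)\ge2^kL_I(G)=2^k\sum_{j=1}^rL_{I_j}(G)
  \ge2^{r-1}\sum_{j=1}^r\beta(d,|I_j|)\ge\beta(d+1,|I|).
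\]
This proves \eqref{eq:leaf}. The vector $z$ in the proof of
Theorem~\ref{thm:main} has weight at least $m$, so we may take $|I|=m$ and
obtain the first inequality.

For the second, we claim that for all real $c,\alpha>0$,
\begin{equation}\label{eq:power}
  2^{r-1}\ge c\,r^\alpha\text{ for all integers }r\ge1
  \quad\Longrightarrow\quad
  \beta(d+1,n)\ge c^d\,n^{1+\alpha}\text{ for all }d\ge0,\ n\ge1.
\end{equation}
The case $d=0$ is clear. The induction step follows from the convexity of
$t\mapsto t^{1+\alpha}$: if $n_1+\dots+n_r=n$, then
\[
  2^{r-1}\sum_{j=1}^rc^{d-1}n_j^{1+\alpha}
  \ge c^d\,r^\alpha\cdot r\,(n/r)^{1+\alpha}=c^d\,n^{1+\alpha}.
\]
Now let $\rho=m^{1/d}$. Since $r-\rho\ge\rho\ln(r/\rho)$, the hypothesis of
\eqref{eq:power} holds with $\alpha=\rho\ln2$ and
$c=2^{\rho-1}\rho^{-\alpha}$. Therefore
$\beta(d+1,m)\ge c^dm^{1+\alpha}=m\cdot2^{d(\rho-1)}$.
\end{proof}

For $U=P$ and $V=\{0,1\}^n$, the only vector in $U^\bot\setminus V^\bot$ is the
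all-ones vector, so $m=n$. Theorem~\ref{thm:leaf} and
Proposition~\ref{prop:upper} then show that divide-and-conquer is exactly
optimal.

\begin{cor}\label{cor:exact}
For all $d,n\ge1$, the least leafsize of a $P$-invariant depth $d+1$ formula
for $\parity_n$ equals $\beta(d+1,n)$.
\end{cor}

Another question in \cite[\S5.3]{Ros19} is whether the upper bound can be
brought down to $O(n\cdot2^{d(n^{1/d}-1)})$ uniformly for $d\le\log n$. For
$P$-invariant formulas it cannot. Take $\alpha=\log_{3/2}2$ and
$c=2^{1-\alpha}$. The convex function $r\mapsto r-1-\log(c\,r^\alpha)$ vanishes
at $r=2$ and $r=3$, so it is nonnegative at all positive integers. For even $d$
and $n=6^{d/2}$, we have $d\le\log n$, and \eqref{eq:power} gives
$\beta(d+1,n)\ge n\cdot2^{3d/2}$. On the other hand,
$n^{1/d}-1=\sqrt6-1<3/2$.

\subsection{Symmetric gates}

Theorems~\ref{thm:main} and~\ref{thm:leaf} remain true if each gate may compute
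an arbitrary symmetric function of its children, such as majority. To see this,
we borrow from \cite{HR23} the device of counting the true children in each
orbit. If $F(x)\ne F(y)$, then some $U$-orbit $O$ of children has different
numbers of true members at $x$ and at $y$. For $u\in U$, this number is the
same at $y\oplus u$ as at $y$. So in place of \eqref{eq:sep} we get, for each
$u\in U$, some $G_u\in O$ with $G_u(x)\ne G_u(y\oplus u)$. All members of $O$
have the same size, the same counts $L_I$ and, as $U$ is abelian, the same
stabilizer $S$. When $d=0$ they are literals on the same variable, and the base
case is as before. When $d\ge1$ we obtain $z_u$ by applying the induction
hypothesis to $G_u$, and the rest of both proofs is unchanged.

\subsection{Open questions}

Our argument leaves the following unresolved.

\begin{itemize}
\item
Corollary~\ref{cor:exact} concerns leafsize. What is the exact least
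\emph{size} of a $P$-invariant depth $d+1$ formula for $\parity_n$?
\item
As asked in \cite{Ros19}, does Theorem~\ref{thm:main} hold when only the
function computed by $F$ is assumed to be $U$-invariant? Our proof needs the
whole orbit of $G$ to be present among the children of $F$.
\end{itemize}

\end{document}
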